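\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\def\m{\mathfrak m}
\def\q{\mathfrak q}
\def\F{\mathcal F}
\def\e{\mathrm e}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}\begin{document}

\title[Depth of associated graded rings]{Depth of associated graded rings of ideals whose first Hilbert coefficient is nearly maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The remaining cases of conjectures of Guerrieri and Wang on the depth of associated graded rings are settled, and Wang's question for regular local rings is answered in the negative. The best bound that survives is identified with the one in Stillman's problem.
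\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far two classical numerical invariants of an ideal control the depth of its associated graded ring. We need some notation before the problem can be stated.

Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d>0$. Let $I$ be an $\m$-primary ideal and let $Q=(a_1,\dots,a_d)$ be a parameter ideal which is a reduction of $I$. We write $G(I)=\bigoplus_{n\ge0}I^n/I^{n+1}$, denote by $\e_i(I)$ the Hilbert coefficients of $I$, and put
$$\Delta_n=\ell_A\Big(\frac{I^{n+1}\cap Q}{QI^n}\Big),\qquad \Delta=\sum_{n\ge1}\Delta_n,\qquad \delta=\sum_{n\ge0}\ell_A\Big(\frac{I^{n+1}}{QI^n}\Big)-\e_1(I).$$
By Valabrega and Valla \cite{VV}, $G(I)$ is Cohen-Macaulay exactly when $\Delta=0$. By Huckaba and Marley \cite{H,HM}, one has $\delta\ge0$, with equality exactly when $\depth G(I)\ge d-1$. Guerrieri \cite{G} and Wang \cite{W} proposed, respectively, the inequalities
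$$(\mathrm G)\ \ \depth G(I)\ge d-\Delta\qquad\text{and}\qquad(\mathrm W)\ \ \depth G(I)\ge d-1-\delta.$$
They proved (G) for $\Delta\le2$ and (W) for $\delta\le1$. Wang later found a counterexample to the general statement in dimension six. He also showed that the conditions $\Delta_n\le1$ $(n\ge1)$ do not force $\depth G(I)\ge d-1$, and asked whether they do when $A$ is regular. This history is recounted by Colom\'e-Nin and Elias \cite{CE}, who prove a bound of type (W) under additional hypotheses. As far as we know, the following has been left open.

\begin{prob}\label{prob}
\begin{enumerate}
\item[(1)] Does (G) hold for $\Delta=3$, or (W) for $\delta=2$? Is $d-\depth G(I)$ bounded by any function of $\Delta$, or of $\delta$?
\item[(2)] (Wang) Suppose that $A$ is regular and $\Delta_n\le1$ for all $n$. Is $\depth G(I)\ge d-1$?
\end{enumerate}
\end{prob}

All these questions have negative answers. We describe the results in the order of the sections.

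Section 2 expresses $\Delta$, $\delta$, and $\depth G(I)$ through a single matrix over a polynomial ring. Section 3 derives the restrictions that follow, and Section 4 shows that there are no others.

\begin{thm}\label{class}
Let $d\ge2$. The triples $(\Delta,\delta,p)$, where $p=d-\depth G(I)$, which occur in $d$-dimensional Cohen-Macaulay local rings containing a field are exactly the following.
\begin{enumerate}
\item[(a)] $\Delta=\delta=p=0$.
\item[(b)] $\Delta>\delta=0$ and $p=1$.
\item[(c)] $\Delta>\delta=1$ and $p=2$.
\item[(d)] $\Delta>\delta\ge2$ and $2\le p\le d$.
\end{enumerate}
Each of them occurs for the maximal ideal of a complete domain with any prescribed coefficient field.
\end{thm}

A bound reappears once the degrees in which $\Delta_n\ne0$ are bounded. Let $\mathrm{St}(b,m)$ be the supremum of $\pd\Coker f$, where $f$ runs over the $b\times b$ matrices of forms of degree $m$ in polynomial rings over fields, in any number of variables. This number is finite, by the solution of Stillman's problem due to Ananyan and Hochster \cite{AH}. The next result is also proved in Sections 3 and 4.

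\begin{thm}\label{still}
Let $b,m\ge1$. Consider all Cohen-Macaulay local rings containing a field, of any dimension, and all $I$, $Q$ with $\Delta\le b$ and $\Delta_n=0$ for $n>m$. The largest value of $d-\depth G(I)$ is $\mathrm{St}(b,m)$. For $b\ge3$ one has
$$\lfloor (b-1)^2/4\rfloor+2\le \mathrm{St}(b,1)\le b(b-1).$$
\end{thm}

The closest earlier work is that of Kumashiro \cite{K}, who realizes graded submodules of free modules, up to free summands, as Sally modules. His rings are not reduced. The domains of Section 4 are perturbations of a variant of these rings. A regular ring cannot be adapted to the matrix in this way, and the whole matrix has to be encoded in the ideal. Sections 5 and 6 give two methods for doing so, with the following outcome.

\begin{thm}\label{reg}
Let $k$ be a field.
\begin{enumerate}
\item[(1)] For every $d\ge3$ there are ideals $I$ and $Q$ in $k[[x_1,\dots,x_d]]$ with $\delta=2$, $\Delta_n=0$ for $n\ge2$, and $\depth G(I)=0$.
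\item[(2)] For every integer $p$ there are an integer $d$ and ideals $I$ and $Q$ in $k[[x_1,\dots,x_d]]$ with $\Delta=3$, $\delta=2$, $\Delta_n\le1$ for all $n$, and $\depth G(I)\le d-p$.
\end{enumerate}
\end{thm}

Thus (W) already fails in a regular local ring of dimension four. Assertion (2) answers both parts of Problem \ref{prob} at once.

From now on $A$ has a coefficient field $k$. For rings containing a field this costs nothing, since completion preserves all our invariants. We let $B=k[T_1,\dots,T_d]$ be standard graded, and $\mu_B(*)$ denotes the minimal number of generators. Free $B$-modules are graded and may have infinite rank.

\section{A method to compute $\depth G(I)$}

By a \emph{filtration} we mean a chain of ideals $\F^0=A\supseteq\F^1\supseteq\cdots$ with $Q\F^n\subseteq\F^{n+1}$ for all $n\ge0$. We put $\F^n=A$ for $n<0$. Then
$$L(\F)=\bigoplus_{n\ge0}A/\F^{n+1}$$
is a graded $B$-module, on which $T_i$ acts as multiplication by $a_i$. It is bounded below and has finite-dimensional components, so it has a minimal free resolution. We write $L(I)$ when $\F^n=I^n$. The use of this module in the study of $\depth G(I)$ goes back to Puthenpurakal \cite{P}.

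\begin{lem}\label{tor}
For all $n\ge0$ we have
$$\Tor_0^B(L(\F),k)_n\cong A/(\F^{n+1}+Q),\qquad \Tor_1^B(L(\F),k)_n\cong(\F^{n+1}\cap Q)/Q\F^n.$$
\end{lem}

\begin{proof}
In degree $n$ the Koszul complex of $T_1,\dots,T_d$ ends with
$$(A/\F^{n-1})^{\binom d2}\to(A/\F^n)^d\to A/\F^{n+1}.$$
This gives the first formula. Sending a cycle $(r_i)$ to $\sum a_ir_i$ defines a surjection from the first homology onto $(\F^{n+1}\cap Q)/Q\F^n$. It is injective because the relations on the regular sequence $a_1,\dots,a_d$ are generated by the Koszul relations.
\end{proof}

\begin{prop}\label{key}
Let $0\to C\to F\to L(I)\to0$ be exact, with $F\to L(I)$ a minimal free cover. Then the following hold.
\begin{enumerate}
\item[(1)] $C$ has $\Delta_n$ minimal generators of degree $n$. In particular $\mu_B(C)=\Delta$.
\item[(2)] $\delta=\mu_B(C)-\rank_BC$.
\item[(3)] $d-\depth G(I)=\pd_BL(I)$.
\end{enumerate}
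\end{prop}

\begin{proof}
Put $L=L(I)$ and $G=G(I)$. Assertion (1) follows from Lemma \ref{tor}.

(2) Let $e=\ell_A(A/Q)=\e_0(I)$ and $w_n=\ell_A((I^{n+1}+Q)/Q)$. By Lemma \ref{tor} the Hilbert series of $F$ is $\sum_n(e-w_n)t^n/(1-t)^d$. That of $L$ is $h(t)/(1-t)^{d+1}$, where $h$ is a polynomial with $h(1)=e$ and $h'(1)=\e_1(I)$. Hence $C$ has Hilbert series
$$\frac1{(1-t)^d}\Big(\frac{e-h(t)}{1-t}-\sum_nw_nt^n\Big),$$
and $\rank_BC=\e_1(I)-\sum w_n$. Since $\ell_A(I^{n+1}/QI^n)=w_n+\Delta_n$, we get (2).

(3) Let $p=\pd_BL$. The natural maps $A/I^{n+1}\to A/I^n$ give an exact sequence $0\to G\to L\to L(-1)\to0$. Therefore $\pd_BG\le p$ and
$$\Tor_p^B(G,k)=\Ker\big(\Tor_p^B(L,k)\to\Tor_p^B(L,k)(-1)\big).$$
This kernel contains the lowest nonzero component of $\Tor^B_p(L,k)$. So $\pd_BG=p$. As $G$ is module-finite over $B$, the Auslander--Buchsbaum formula gives (3).
\end{proof}

Let $f$ be an $s\times b$ matrix over $B$, each column of which consists of forms of one positive degree. We regard $\Img f$ as a graded submodule of $B^s$.

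\begin{cor}\label{real}
Suppose that $L(I)$ is the direct sum of $(\Coker f)(-\varepsilon)$ and a free module. Then $\Delta_n$ is the number of minimal generators of $\Img f$ of degree $n-\varepsilon$, and
$$\delta=\Delta-\rank f,\qquad d-\depth G(I)=\pd_B\Coker f.$$
\end{cor}

\begin{proof}
In this case $C\cong(\Img f)(-\varepsilon)$.
\end{proof}

\begin{cor}\label{split}
Let $\F$ be a filtration with $I^n\subseteq\F^n$ and $\F^{n+1}\cap Q=Q\F^n$ for all $n\ge1$. Then $L(I)$ is the direct sum of $\bigoplus_{n\ge0}\F^{n+1}/I^{n+1}$ and a free module.
\end{cor}

\begin{proof}
By Lemma \ref{tor} the module $L(\F)$ is free, so the surjection $L(I)\to L(\F)$ splits.
\end{proof}

Here are the three families of matrices that we shall use. The first is a variant of the ideals of McCullough \cite{M}.

\begin{ex}\label{ex1}
Let $q\ge1$, $t\ge2$, and $m=q+t-2$. In $B=k[u,v,w_1,\dots,w_q]$ let
$$J=\Big(u^m,\ u^{m-1}v,\ \dots,\ u^qv^{t-2},\ v^m,\ g\Big),\qquad g=\sum_{i=1}^qw_iu^{i-1}v^{m-i}.$$
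Then $J$ has $t+1$ minimal generators, all of degree $m$, and $\pd_B B/J=q+2$.
\end{ex}

\begin{proof}
The generators are linearly independent. Let $\sigma=u^{q-1}v^{m-1}$. Then $u\sigma,v\sigma\in J$, and $\sigma\notin J$, as one sees by putting all $w_i=0$. The $j$th term of $u^{q-i}v^{i-1}g$ is divisible by $v^m$ if $j<i$, is divisible by $u^qv^{t-2}$ if $j>i$, and equals $w_i\sigma$ if $j=i$. So $w_i\sigma\in J$ for all $i$, and $\depth B/J=0$.
\end{proof}

\begin{ex}\label{ex2}
Let $s,c\ge1$ and $B=k[u,v,w_{ij}\mid 1\le i\le s,\ 1\le j\le c]$. Let $e_1,\dots,e_s$ be the basis of $B^s$ and put $e_0=e_{s+1}=0$. Let $f$ be the matrix with columns
$$ue_i-ve_{i-1}\quad(1\le i\le s+1),\qquad\sum_{i=1}^sw_{ij}e_i\quad(1\le j\le c).$$
Then $\mu_B(\Img f)=s+c+1$, $\rank f=s$, and $\pd_B\Coker f=sc+2$.
\end{ex}

\begin{proof}
The first two assertions are clear. In $\Coker f$ we have $u^ie_i=0$ and $v^{s+1-i}e_i=0$. Let $\sigma=v^{s-1}e_1$, so that $u\sigma=v\sigma=0$. The monomial $u^{i-1}v^{s-i}$ sends $e_i$ to $\sigma$ and kills the other basis elements. Hence $w_{ij}\sigma=0$.

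Let the $w_{ij}$ act as zero on $H^2_{(u,v)}(k[u,v])$. The assignment $e_i\mapsto u^{-i}v^{i-s-1}$ defines a homomorphism from $\Coker f$ to this module, and it takes $\sigma$ to $u^{-1}v^{-1}$. So $\sigma\ne0$ and $\depth\Coker f=0$.
\end{proof}

The last family is due to Burch \cite{B}, apart from the variable $w$, which serves to separate the degrees.

\begin{ex}\label{ex3}
Let $m\ge4$ and $B=k[u_1,\dots,u_m,v_1,\dots,v_m,w]$. Let $U=\prod u_i$, $V=\prod v_i$, and $g=\sum_i\prod_{j\ne i}u_jv_j$. Then $J=(U,wV,g)$ has three minimal generators, of the distinct degrees $m$, $m+1$, $2m-2$, and $\pd_BB/J\ge m+2$.
\end{ex}

\begin{proof}
We have $(U,V)=\bigcap_{i,j}(u_i,v_j)$, and $g\in(u_i,v_j)$ exactly when $i\ne j$. Hence $(U,V):g=\bigcap_i(u_i,v_i)$. This ideal is the tensor product of $m$ ideals in disjoint sets of variables, so it has projective dimension $m$. The exact sequence
$$0\to B/((U,V):g)\to B/(U,V)\to B/(U,V,g)\to0$$
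gives $\pd_B B/(U,V,g)=m+2$. Inverting $w$, we get $\pd_BB/J\ge m+2$. In particular $J$ is not generated by two elements.
\end{proof}

\section{Positive answers}

We first derive the restrictions in Theorem \ref{class}. They are essentially contained in \cite{VV,HM,G,W}, but Proposition \ref{key} gives them in a few lines.

\begin{prop}\label{nec}
The triple $(\Delta,\delta,d-\depth G(I))$ satisfies one of conditions {\rm (a)--(d)} of Theorem \ref{class}.
\end{prop}

\begin{proof}
If $C=0$, we are in case (a). Otherwise $\rank C\ge1$, so $\Delta>\delta$, and $p=\pd C+1$. The kernel of a minimal cover $B^\Delta\to C$ is reflexive of rank $\delta$. It is zero if $\delta=0$, nonzero and free if $\delta=1$, and nonzero if $\delta\ge2$. These are cases (b), (c), and (d).
\end{proof}

\begin{prop}\label{upper}
If $\Delta\le b$ and $\Delta_n=0$ for $n>m$, then $d-\depth G(I)\le\mathrm{St}(b,m)$.
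\end{prop}

\begin{proof}
We may assume $C\ne0$. Let $\rho=\rank C\le b$. The projection of $F$ onto a suitable set of $\rho$ homogeneous basis elements is injective on $C$. These elements have nonnegative degrees. After multiplying the coordinates by powers of $T_1$, we obtain a graded embedding $C\subseteq B^\rho$; compare \cite[Proposition 2.8]{K}.

So $C=\Img f$ for a $\rho\times\Delta$ matrix $f$ whose $j$th column has degree $n_j\le m$. Multiply this column by $w^{m-n_j}$, where $w$ is a new variable. The resulting matrix $f'$ consists of forms of degree $m$. Inverting $w$ shows that $\pd\Img f'\ge\pd C$. Therefore
$$d-\depth G(I)=\pd C+1\le\pd\Coker f'\le\mathrm{St}(b,m),$$
where for the last step we fill up $f'$ with zero rows and columns.
\end{proof}

\section{Counterexamples in the case where $I=\m$}

In this section we show that every matrix is realized in a domain.

\begin{thm}\label{dom}
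Let $d\ge2$, let $f=(f_{\alpha j})$ be an $s\times b$ matrix of forms of degree $m\ge1$ in $B$, and let $\varepsilon\in\{0,1\}$. Then there are a $d$-dimensional complete Cohen-Macaulay local domain $A$ with coefficient field $k$ and ideals $I$, $Q$ such that $L(I)$ is the direct sum of $(\Coker f)(-\varepsilon)$ and a free module. If $\varepsilon=1$, one can take $I=\m$.
\end{thm}

\begin{proof}
Let $P=k[[x_1,\dots,x_d]]$, with maximal ideal $\q$, and read $f_{\alpha j}$ in $P$ by $T_i\mapsto x_i$. Put $r=m+1+\varepsilon$.

\emph{Step 1: an auxiliary domain.} Let $n_i=2$ for $1\le i\le s$ and $n_i=r$ for $s<i\le s+b$. For a prime element $p_i\in P$ the polynomial $E_i=X^{n_i}+p_iX+p_i$ is irreducible and separable. Since $d\ge2$, we may choose $p_1,\dots,p_{s+b}$ successively so that $p_i$ does not divide the discriminant of $E_h$ for $h<i$. Put $c=(\prod p_i)^2$. Adjoin to $P$, in this order, variables $\theta_1,\dots,\theta_s,\zeta_1,\dots,\zeta_b$ subject to
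$$E_\alpha(\theta_\alpha)=0,\qquad E_{s+j}(\zeta_j)=c\sum_\alpha f_{\alpha j}\theta_\alpha.$$

Each ring in this tower is a domain. Indeed, suppose that the ring obtained after $i-1$ steps is one. Its fiber over the prime $(p_i)$ is a tensor product of separable algebras. So its localization at a prime over $(p_i)$ is a discrete valuation ring with uniformizer $p_i$. Over this ring the $i$th equation is monic and Eisenstein.

Put $\eta_\alpha=c\theta_\alpha$. The subring $D=P[\eta,\zeta]$ is free on the monomials
$$\mu=\prod_\alpha\eta_\alpha^{h_\alpha}\prod_j\zeta_j^{i_j}\qquad(0\le h_\alpha\le1,\ 0\le i_j<r).$$
Give $\mu$ the weight $|\mu|=r\sum h_\alpha+\sum i_j$. Call the basis elements $1$, $\zeta_j^i$, and $\eta_\alpha$ \emph{principal}.

Let $\mu,\mu'\ne1$ be basis elements. Rewriting by the equations does not raise weights. The only substitution that preserves the weight is $\zeta_j^r\mapsto\sum_\alpha f_{\alpha j}\eta_\alpha$. Hence $\mu\mu'$ involves only basis elements $\nu$ with $|\nu|\le|\mu|+|\mu'|$. A principal $\nu$ of weight $|\mu|+|\mu'|$ appears only if $\mu=\zeta_j^i$ and $\mu'=\zeta_j^{i'}$ with $i+i'\le r$.

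\emph{Step 2: the ring $A$.} Fix $M>2\max|\mu|$. Put $w(\mu)=M|\mu|$ if $\mu$ is principal, and $w(\mu)=(M-1)|\mu|+1$ otherwise. For $\mu,\mu'\ne1$ and $t=|\mu|+|\mu'|$ we have
$$w(\mu)+w(\mu')\ge(M-1)t+2.$$
This exceeds $w(\nu)$ if $\nu$ is not principal and $|\nu|\le t$. Since $t<M$, it also exceeds $w(\nu)$ if $\nu$ is principal and $|\nu|<t$. In the remaining case of Step 1 we have $w(\mu)+w(\mu')=w(\nu)$. Therefore, with $\pi=x_1^{r+1}$,
$$A=\bigoplus_\mu P\,\pi^{w(\mu)}\mu$$
is a subring of $D$.

Put $z_j=\pi^M\zeta_j$, $y_\alpha=\pi^{Mr}\eta_\alpha$, and $f_j=\sum_\alpha f_{\alpha j}y_\alpha$. Then
$$A=P\oplus\bigoplus_{j}\bigoplus_{0<i<r}Pz_j^i\oplus Y\oplus U,$$
where $Y=\bigoplus Py_\alpha$ and $U$ is spanned by the other basis elements. Define a second $P$-algebra structure $*$ on $A$ by
$$z_j^i*z_j^{i'}=z_j^{i+i'}\ \ (i+i'<r),\qquad z_j^i*z_j^{r-i}=f_j,$$
all other products of basis elements different from $1$ being zero. For $\varepsilon=0$, and without $U$, this is the ring of \cite[Theorem 4.1]{K}. By the inequalities above, the two products agree modulo $\pi A$. In particular $A/\q A$ is local with residue field $k$. So $A$ is a complete Cohen-Macaulay local domain, and $Q=\q A$ is a parameter ideal.

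\emph{Step 3: the ideal.} Let
$$I=\q\oplus\bigoplus Pz_j^i\oplus\q^{1-\varepsilon}Y\oplus U.$$
It contains $Q$ and is an ideal for both products. It is the maximal ideal if $\varepsilon=1$. With the convention $\q^h=P$ for $h\le0$, its $n$th power $(n\ge1)$ with respect to $*$ is
$$\q^n\oplus\bigoplus\q^{n-i}z_j^i\oplus\Big(\q^{n-\varepsilon}Y+\sum_j\q^{n-r}f_j\Big)\oplus\q^{n-1}U.$$
For $n\le r+1$ the $n$th powers for the two products both contain $\pi A$, so they coincide. The formula then gives $I^{r+1}=QI^r$. Hence $Q$ is a reduction of $I$, and the formula describes $I^n$ for every $n\ge1$.

Now split power series into their homogeneous parts. For $i\ge0$ the $B$-module $\bigoplus_nP/\q^{n+1-i}$ is $\bigoplus_{t\ge i}B(-t)$, which is free. Since $r-m=1+\varepsilon$, the summand of $L(I)$ coming from $Y$ is
$$(\Coker f)(-\varepsilon)\oplus\bigoplus_{t>\varepsilon}B(-t)^s.$$
This proves the theorem.
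\end{proof}

\begin{proof}[Proof of Theorem $\ref{class}$]
The conditions are necessary by Proposition \ref{nec}, and a power series ring realizes (a). In the other cases choose an ideal $J\subseteq B$ with $\delta+1$ minimal generators of one degree $m$ and with $\pd B/J=p$. For $p=1$ take $J=(T_1)$. For $p=2$ take $J=(T_1,T_2)^\delta$. For $p\ge3$ use Example \ref{ex1} with $q=p-2$ and $t=\delta$.

Let $f$ be the block diagonal matrix formed by the row of generators of $J$ and $\Delta-\delta-1$ entries $T_1^m$. Then $\mu_B(\Img f)=\Delta$, $\rank f=\Delta-\delta$, and $\pd\Coker f=p$. Apply Theorem \ref{dom} with $\varepsilon=1$, and Corollary \ref{real}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{still}$]
The upper bound is Proposition \ref{upper}. It is attained, by Theorem \ref{dom} with $\varepsilon=0$ and Corollary \ref{real}.

Example \ref{ex2}, with $s+c=b-1$ and $|s-c|\le1$, gives the lower estimate of $\mathrm{St}(b,1)$. For the upper estimate let $f$ be a $b\times b$ linear matrix. If $\rank f=b$, then $\pd\Coker f\le1$. Otherwise some row can be deleted without changing $\Img f$ up to isomorphism. The remaining entries lie in a polynomial subring generated by at most $b(b-1)$ linear forms, so $\pd\Coker f\le b(b-1)$.
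\end{proof}

\section{Counterexamples of depth zero in regular local rings}

Linear matrices can be realized in a regular ring without additional variables.

\begin{thm}\label{lin}
Let $d\ge3$. Let $f$ be the matrix with columns $\sum_{i=1}^dT_ic_{ij}$ $(1\le j\le b)$, where the vectors $c_{ij}$ span $k^s$. Then $A=k[[x_1,\dots,x_d]]$ contains ideals $I$ and $Q$ such that $L(I)$ is the direct sum of $\Coker f$ and a free module.
\end{thm}

\begin{proof}
Let $M$ be large compared with $b$ and $d$. Put $N=dM-1$ and $M'=M+10b+2$. Let $a_i=x_i^N$ and $Q=(a_1,\dots,a_d)$. Reading the index $i$ modulo $d$, we put
$$u_j=(x_1\cdots x_d)^M(x_1/x_2)^{10j},\qquad y_{ij}=u_jx_{i+1}^2/x_i,\qquad z=\sum_ix_i^{N-1}x_{i+1}^2.$$
Then $u_j$ and $z$ have degree $N+1$, and
$$u_jz=\sum_ia_iy_{ij}.$$
The $y_{ij}$ are distinct monomials of degree $N+2$, with all exponents between $5$ and $M'$. None of them is divisible by any $u_h$, and no two of them have ratio $x_h/x_l$.

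Let $V_0$ be the set of monomials of degree $N+1$ having at least two exponents greater than $M'$. Let $V$ be the $k$-span of $V_0$, the $u_j$, and $z$. Let $\varphi$ be the linear map from forms of degree $N+2$ onto $k^s$ which sends $y_{ij}$ to $c_{ij}$ and all other monomials to $0$. Put $W=\Ker\varphi$ and
$$I_1=(V)+(W)+\m^{N+3},\qquad I=Q+I_1.$$
As $I\subseteq\m^N$, the ideal $Q$ is a reduction of $I$. No $y_{ij}$ occurs in an element of $Q+(V)$. So the forms of degree $N+2$ in $I$ are exactly those of $W$.

We claim that
$$(\sharp)\qquad\m^{nN+n+1}\subseteq I^n\quad\text{for all }n\ge2.$$
Let $\mu$ be a monomial of degree $2N+3$. If $\mu\in Q$, then $\mu\in Q\m^{N+3}\subseteq I^2$. Otherwise its second largest exponent is at least $(N+4)/(d-1)>M'$. Since $d\ge3$, we have $2(M'+1)\le N$, and so $\mu$ has a divisor $v\in V_0$.

If $\mu/v$ is not one of the $y_{ij}$, it lies in $W$. If it is one of them, choose $l$ with $x_l\mid v$ such that $v/x_l$ still has two exponents greater than $M'$, and choose $h\ne l$. Then $v'=vx_h/x_l$ belongs to $V_0$ and divides $\mu$, and $\mu/v'\in W$. This proves $(\sharp)$ for $n=2$. We have also seen that each monomial of degree at least $2N+3$ is divisible by some $a_i$ or by an element of $V_0$. So $(\sharp)$ follows by induction.

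Let $\F^n=I^n+Q^{n-1}\m^{N+2}$ for $n\ge1$. Then $\F^{n+1}=Q\F^n+I_1^{n+1}$. Since $I_1\subseteq\m^{N+1}$, we have
$$I_1^{n+1}\cap Q\subseteq Q\,\m^{nN+n+1}\subseteq Q\F^n,$$
by the definition of $\F^1$ if $n=1$ and by $(\sharp)$ if $n\ge2$. Hence Corollary \ref{split} applies, and it remains to identify $\F^{n+1}/I^{n+1}$.

This vector space is spanned by the monomials $a^\beta y_{ij}$ with $|\beta|=n$. Because $W\subseteq I$ and $u_jz\in I^2$, the rule $T^\beta c_{ij}\mapsto a^\beta y_{ij}$ defines a $B$-linear surjection
$$\Coker f\to\bigoplus_{n\ge0}\F^{n+1}/I^{n+1}.$$
Let $\Phi_n:A\to B_n^s$ be the linear map which sends $a^\beta y_{ij}$ $(|\beta|=n)$ to $T^\beta c_{ij}$ and discards all other monomials. Our surjection is injective if $\Phi_n(I^{n+1})\subseteq\Img f$ for all $n$.

Only forms of degree $(n+1)N+2$ matter. In $I^{n+1}$ these are spanned by the spaces $a^\beta W$ with $|\beta|=n$ and $a^\beta V^2$ with $|\beta|=n-1$. The former are killed by $\Phi_n$. For the latter we look for monomials $a_ly_{ij}$ in products of two generators of $V$. Such a monomial has exactly one exponent greater than $M'$, and all its exponents are at least $5$. So it is not a multiple of an element of $V_0$, it is not $u_ju_h$, and it does not occur in $z^2$. Finally $\Phi_n(a^\beta u_jz)$ is $T^\beta$ times the $j$th column of $f$. This completes the proof.
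\end{proof}

\begin{proof}[Proof of Theorem $\ref{reg}$ $(1)$]
Apply Theorem \ref{lin} and Corollary \ref{real} to Example \ref{ex2} with $s=d-2$ and $c=1$. We get $\Delta=\Delta_1=d$, $\delta=2$, and $\depth G(I)=0$.
\end{proof}

\begin{rem}
For arbitrary $s$ and $c$ the same argument gives $d=sc+2$, $\Delta=\Delta_1=s+c+1$, and $\depth G(I)=0$. So the quadratic growth in Theorem \ref{still} occurs in regular local rings. In this family (G) first fails for $s=c=2$, which is the dimension of Wang's counterexample.
\end{rem}

\section{A counterexample with $\Delta=3$ in a regular local ring}

By Theorem \ref{still}, keeping $\Delta$ fixed forces us to realize matrices of large degree. We do this at the price of additional variables.

\begin{thm}\label{mult}
Let $f$ be an $s\times b$ matrix over $k[T_1,\dots,T_q]$ whose $j$th column is $\sum_\alpha T^\alpha c_{j\alpha}\neq0$. Suppose that the $T^\alpha$ in the $j$th column are squarefree monomials of one degree $m_j\ge1$, and that the vectors $c_{j\alpha}$ span $k^s$. Then for some $d\ge q$ the power series ring in $d$ variables over $k$ contains ideals $I$ and $Q$ such that $L(I)$ is the direct sum of a free module and the cokernel of $f$ over $B$.
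\end{thm}

We begin with the construction. Let $\Lambda$ be the set of pairs $\lambda=(j,\alpha)$ with $c_\lambda=c_{j\alpha}\ne0$, and write $m_\lambda=m_j$. Note that $m_\lambda\le q$. Let
$$S_\lambda=\{(\lambda,l)\mid0\le l\le m_\lambda\},\qquad S=\bigcup_\lambda S_\lambda,$$
$$A=k[[x_1,\dots,x_q,\ v_1,v_2,\ t_\sigma\ (\sigma\in S)]].$$
We call the $t_\sigma$ \emph{light} and the other variables \emph{heavy}. The \emph{weight} $\omega(\mu)$ of a monomial $\mu$ is its degree in the heavy variables.

Put $\kappa_i=(q+1)^{|S|-i}$ for $0\le i\le|S|$. Choose a multiple $N$ of $2\,(q+1)!$ with $N>(q+2)^2\kappa_0$. Let $Q$ be generated by the $N$th powers of all the variables, numbered so that $a_i=x_i^N$ for $i\le q$.

For $\lambda=(j,\alpha)$ and $\sigma\in S_\lambda$ put
$$z_\sigma=(x^{2\alpha}v_1v_2)^{N/(2m_\lambda+2)}\;t_\sigma^{N-1}\prod_{\tau\notin S_\lambda}t_\tau,$$
$$y_\lambda=(v_1v_2)^{N/2}\prod_{\tau\in S_\lambda}t_\tau^{N-1}\prod_{\tau\notin S_\lambda}t_\tau^{m_\lambda+1}.$$
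These monomials have weight $N$ and do not lie in $Q$. They satisfy
$$\prod_{\sigma\in S_\lambda}z_\sigma=a^\alpha y_\lambda.$$
We call this product \emph{complete}. The light variables have the following effect.

\medskip
\noindent$(*)$ \emph{A product of two of the monomials $z_\sigma$, $y_\lambda$ is divisible by some $t_\tau^N$, unless it is $z_\sigma z_{\sigma'}$ with $\sigma\ne\sigma'$ in the same set $S_\lambda$.}
\medskip

For $Z\subseteq S$, we say that a monomial $g$ has \emph{type} $Z$ if
$$\omega(g)\ge N+\kappa_{|Z|}\qquad\text{and}\qquad\prod_{\tau\in Z}t_\tau^{\kappa_{|Z|}}\ \text{ divides }g.$$
Let $J$ be the ideal generated by the monomials of all types. We call these monomials, together with the $z_\sigma$ and the $y_\lambda$, \emph{admissible}. Let $K$ be the ideal generated by all admissible monomials.

\begin{lem}\label{carry}
Let $\mu\in Q$ be a monomial which is divisible by a product of $n\ge2$ admissible monomials. If this product is not complete, then $\mu\in Q(Q+J)^{n-1}$.
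\end{lem}

\begin{proof}
First let $n\le q+2$. We show that $\mu\in QJ^{n-1}$. The heavy part of a monomial can be split into factors of any prescribed weights with the right sum, and its light part can be split independently. In particular a monomial of weight at least $(n-1)(N+\kappa_0)$ lies in $J^{n-1}$.

If $t_\tau^N$ divides $\mu$, then the quotient has weight at least $nN\ge(n-1)(N+\kappa_0)$, and we are done. So assume that no $t_\tau^N$ divides $\mu$, and write $\mu=\xi^N\mu'$ with $\xi$ heavy. Let $h$ be the number of factors of the form $z_\sigma$ or $y_\lambda$. Let the other factors have types $Z_1,\dots,Z_{n-h}$.

Suppose $h=n$. By $(*)$ the factors are distinct $z_\sigma$ from one set $S_\lambda$. As the product is not complete, $n\le m_\lambda$. Since $T^\alpha$ is squarefree, the exponent of $\xi$ in the product is at most $nN/(m_\lambda+1)$. Hence
$$\omega(\mu')\ge nN-\frac{nN}{m_\lambda+1}\ge(n-1)N+\frac N{q+1}\ge(n-1)(N+\kappa_0),$$
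and $\mu'\in J^{n-1}$.

Suppose $h<n$. Then $\mu'$ has the same light part as $\mu$, and
$$\omega(\mu')\ge(n-1)N+\sum_i\kappa_{|Z_i|}.$$
If $h\le1$, then $\mu'$ is divisible by a product of monomials of types $Z_1,\dots,Z_{n-1}$. If $h\ge2$, then by $(*)$ we have $h\le q+1$ and one of the factors is some $z_\sigma$. Here $\sigma\notin Z_1$, because $t_\sigma^N$ does not divide $\mu$. Put $Z'=Z_1\cup\{\sigma\}$. Then
$$h\kappa_{|Z'|}\le\kappa_{|Z_1|}\le N-1.$$
So $\mu'$ is divisible by a product of $h$ monomials of type $Z'$ and monomials of types $Z_2,\dots,Z_{n-h}$. These are $n-1$ factors, and again $\mu'\in J^{n-1}$.

There are $q+2$ heavy variables, so $K^{q+2}\subseteq Q$. A product of $q+2$ factors is never complete. Thus $K^{q+2}\subseteq QJ^{q+1}$. Since $J\subseteq K$, induction gives $K^n\subseteq Q^{n-q-1}J^{q+1}$ for all $n\ge q+2$. This settles the remaining values of $n$.
\end{proof}

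\begin{proof}[Proof of Theorem $\ref{mult}$]
Let $Y=(y_\lambda\mid\lambda\in\Lambda)$. Let $W$ be the kernel of the linear map $\bigoplus ky_\lambda\to k^s$, $y_\lambda\mapsto c_\lambda$. For $1\le j\le b$ and $0\le l\le m_j$ put $z_{jl}=\sum_\alpha z_{((j,\alpha),l)}$. Define
$$I_1=J+\m Y+(W)+(z_{jl}\mid j,l),\qquad I=Q+I_1.$$
Then $I_1\subseteq K\subseteq\m^N$, so $Q$ is a reduction of $I$.

Let $\F^n=I^n+Q^{n-1}Y$ for $n\ge1$. Then $\F^{n+1}=Q\F^n+I_1^{n+1}$. A complete product with $n+1$ factors lies in $Q^nY$. So Lemma \ref{carry} gives
$$I_1^{n+1}\cap Q\subseteq K^{n+1}\cap Q\subseteq Q(Q+J)^n+Q^nY\subseteq Q\F^n.$$
Hence Corollary \ref{split} applies.

The space $\F^{n+1}/I^{n+1}$ is spanned by the $a^\beta y_\lambda$ with $|\beta|=n$. Expand $\prod_lz_{jl}$. By $(*)$ and Lemma \ref{carry}, each term that is not complete lies in $I^{m_j+1}$. Therefore $\sum_\alpha a^\alpha y_{(j,\alpha)}\in I^{m_j+1}$. It follows that $T^\beta c_\lambda\mapsto a^\beta y_\lambda$ defines a $B$-linear surjection
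$$\Coker f\to\bigoplus_{n\ge0}\F^{n+1}/I^{n+1}.$$
The monomials $a^\beta y_\lambda$ are pairwise distinct. Let $\Phi_n:A\to B_n^s$ be the linear map which sends $a^\beta y_\lambda$ $(|\beta|=n)$ to $T^\beta c_\lambda$ and discards all other monomials. For injectivity we must show that $\Phi_n(I^{n+1})\subseteq\Img f$.

We claim the following. \emph{If a product of $h+1$ admissible monomials divides $a^\gamma y_\lambda$, where $|\gamma|=h$, then it equals $a^\gamma y_\lambda$, and it is either $y_\lambda$ itself or the complete product over $S_\lambda$.}

Indeed, the product has weight at least $(h+1)N$, and $a^\gamma y_\lambda$ has weight at most $(h+1)N$. So no factor comes from $J$, the monomial $a^\gamma$ involves only heavy variables, and the two heavy parts are equal. The light part of the product divides $y_\lambda$. By $(*)$, and by looking at the exponents $N-1$, the product is either $y_\lambda$ or a product of $h+1$ distinct $z_\sigma$ with $\sigma\in S_\lambda$. In the second case the exponents of $v_1$ give
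$$\frac{(h+1)N}{2m_\lambda+2}\equiv\frac N2\pmod N.$$
Since $h\le m_\lambda$, this forces $h=m_\lambda$. The claim follows.

Now take a monomial $\nu$ times a product of $n+1$ of the given generators of $I$, and suppose that some $a^\beta y_\lambda$ with $|\beta|=n$ occurs in it. Cancel the factors taken from $Q$ and apply the claim to the terms of what is left. We find that $\nu=1$ and that the product is either $a^\gamma w$ with $w\in W$ or $a^\gamma\prod_lz_{jl}$. The map $\Phi_n$ sends the first to $0$, and the second to $T^\gamma$ times the $j$th column of $f$. Hence $\Phi_n(I^{n+1})\subseteq\Img f$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{reg}$ $(2)$]
Let $m\ge\max\{4,p-2\}$ and let $f$ be the row $(U,wV,g)$ of Example \ref{ex3}. All monomials in $f$ are squarefree, so Theorem \ref{mult} applies. By Corollary \ref{real} we have $\Delta_n=1$ for $n=m$, $m+1$, $2m-2$, and $\Delta_n=0$ for all other $n$. Moreover $\delta=3-1=2$ and $d-\depth G(I)\ge m+2\ge p$.
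\end{proof}

\end{document}
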